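\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\e}{{\rm e}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{The critical feedback parameter for the boundary stabilization of the isothermal Euler equations with uncertain boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the flow of gas through a pipe with friction. The velocity at the outlet is perturbed by an unknown demand, and a Neumann velocity feedback with parameter $k\geq 0$ acts at the inlet.

For every positive subsonic stationary state we determine a critical parameter $k_*$ such that the closed loop is locally exponentially stable if and only if $k>k_*$. In that case the solution exists for all time, provided that the initial perturbation and the noise are small in $C^1$, and it satisfies input--to--state estimates in $C^1$ and in $H^1$. The noise need not decay. Every decay rate below the spectral gap of the linearized system is attained, and no rate above it is possible. With friction, the parameters that stabilize pipes of all subcritical lengths are exactly $k\geq \bar u_0/(a^2-\bar u_0^2)$, where $\bar u_0$ is the stationary inflow velocity and $a$ is the sound speed.

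The central step is an inequality which shows that eigenvalues can cross the imaginary axis in only one direction as $k\geq0$ varies.
\end{abstract}

\section{Introduction}

The operator of a gas pipeline does not know in advance what the customers will withdraw. Gugat and Schultz \cite{GS} model this by a perturbation $b(t,\omega)$ of the velocity at the outlet $x=L$, where $\omega$ labels the scenario. At the inlet they apply a Neumann feedback with parameter $k$. They prove that on a finite interval $[0,T]$ a time average of the energy decays with the rate $\mu=1/(4\e Lk)$ under the following assumptions. The parameter $k$ is large, in particular $k>1/a$. The stationary velocity $\bar u$ is small, in dependence on $k$, $L$ and the friction. The data are small in $C^2$, in dependence on $T$. Finally,
\begin{equation}\label{noise}
\int_{t-T_{period}}^t |b|^2+|b_t|^2\,dt'\leq C_\nu\,\e^{-\nu t}
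\end{equation}
with some $\nu>\mu$. For noise that decays more slowly, they expect the state to decay as fast as the noise, and they leave this open.

This leads to three questions. Which stationary states are stabilized by which parameters? What is the best decay rate? What happens for general noise and on an infinite time horizon? We answer them for all positive subsonic states and all $k\geq 0$. The stabilizing parameters are exactly those above a critical value $k_*$, which is defined by a linear ordinary differential equation and for which we give explicit bounds. For short pipes $k_*$ is positive, so in contrast to the linear wave equation it is not enough that $k$ has the right sign. For long pipes at low Mach number, every $k\geq0$ stabilizes.

The same closed loop without noise was studied by Gugat, Leugering and Wang \cite{GLW}. They obtain exponential decay in $H^2$ for all time, again for small $\bar u$ and large $k$. For other boundary conditions, smallness of the stationary state has been removed by quadratic Lyapunov functions: see Bastin and Coron \cite{BC} and Hayat and Shang \cite{HS} for density--velocity systems with static feedback, and Hayat \cite{H} for the Saint-Venant equations with proportional--integral control. Bastin, Coron and Hayat \cite{BCH} give conditions for input--to--state stability in $C^1$ of general quasilinear systems with static boundary conditions. In the presence of friction all these conditions are sufficient ones. Moreover, the Neumann feedback is not a static relation between density and velocity.

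To obtain a condition that is also necessary, we work with the spectrum. The main new ingredient is Lemma \ref{crossing} on the direction in which eigenvalues cross the imaginary axis. It combines a bilinear and a Hermitian version of the classical multiplier identity (see \cite{K} for the multiplier method). The step from the spectrum to the nonlinear system needs a proof, since for quasilinear hyperbolic systems linear stability does not in general imply stability in $C^1$, see \cite{CN}. Here we follow the known strategy of combining linear decay with a nonlinear damping estimate for the derivatives, see Faye and Rodrigues \cite{FR} and the references therein. That the spectrum determines the growth of linear hyperbolic systems on an interval goes back to \cite{NRL}.

\section{The model for the pipeline flow}

The density $\rho>0$ and the mass flux $q$ satisfy the isothermal Euler equations
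\[
\rho_t+q_x=0,\qquad q_t+\Big(\frac{q^2}{\rho}+a^2\rho\Big)_x=-\frac{\theta}{2}\,\frac{q|q|}{\rho}
\]
for $x\in[0,L]$, with a friction coefficient $\theta\geq0$. Let $v=q/\rho$. We replace $t$, $v$, $k$ by $at$, $v/a$, $ak$, so that {\bf from now on $a=1$}. For $0<v<1$ the velocity solves (see \cite{GLW,GS})
\begin{equation}\label{wave}
v_{tt}+2v\,v_{tx}-(1-v^2)\,v_{xx}=-2v_tv_x-2v\,v_x^2-\tfrac32\theta v^2v_x-\theta v\,v_t .
\end{equation}
In divergence form this reads
\begin{equation}\label{div}
\big(v_t+\tfrac\theta2v^2\big)_t=G_x,\qquad G=(1-v^2)\,v_x-2v\,v_t-\tfrac\theta2v^3 .
\end{equation}
By a {\em stationary state} we mean the velocity $\bar u$ of a positive subsonic stationary flow, that is
\[
0<\bar u<1,\qquad D\,\bar u_x=\tfrac\theta2\,\bar u^3\quad\mbox{on }[0,L],\qquad D:=1-\bar u^2 .
\]
For the coefficients, the subscripts $0$ and $L$ denote the values at the inlet and the outlet. Our estimates are uniform in the scenario, so we write $b(t)$ for $b(t,\omega)$. The closed--loop system for $u=v-\bar u$ is
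\begin{equation}\label{sys}
\left\{
\begin{array}{l}
u(0,x)=\varphi(x),\quad u_t(0,x)=\psi(x),\\
v=\bar u+u\ \mbox{ solves (\ref{wave})},\\
u_x(t,0)=k\,u_t(t,0),\\
u(t,L)=b(t).
\end{array}\right.
\end{equation}

The linearization of (\ref{div}) at $\bar u$ is
\begin{equation}\label{lin}
(u_t+\theta\bar u\,u)_t=(D\,u_x-2\bar u\,u_t-h\,u)_x,\qquad h:=2\bar u\,\bar u_x+\tfrac32\theta\bar u^2 .
\end{equation}
Together with $u_x(t,0)=k\,u_t(t,0)$ and $u(t,L)=0$ we call it the {\em linearized system}. We introduce the travel time coordinate
\[
s(x)=\int_0^x\frac{dx'}{D(x')},\qquad \tau=s(L),
\]
and the operator ${\cal D}=D\,\partial_x-\bar u\,\partial_t$. We have
\[
u_{tt}-{\cal D}^2u=D\,\big[u_{tt}+2\bar u\,u_{tx}-D\,u_{xx}+2\bar u\,\bar u_xu_x+\bar u_xu_t\big].
\]
Hence (\ref{lin}) is equivalent to
\begin{equation}\label{string}
u_{tt}-{\cal D}^2u+\beta\,u_t+h\,{\cal D}u+h_s\,u=0,
\end{equation}
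where $h_s=D\,h_x$ and $\beta=D(\bar u_x+\theta\bar u)+\bar u\,h=\theta\bar u/D$. The function $z=\bar u^{-2}>1$ satisfies $z=z_0-\theta s$. With $\zeta=z-1$ the coefficients are
\begin{equation}\label{coeff}
\beta=\theta\,\frac{\sqrt z}{\zeta},\qquad h=\theta\Big(\frac1{2z}+\frac1\zeta\Big),\qquad h_s=\theta^2\Big(\frac1{2z^2}+\frac1{\zeta^2}\Big).
\end{equation}
All three are nonnegative and nondecreasing in $s$. We put
\[
\alpha_\pm=\frac{\beta\mp h}2,\qquad m(s)=\exp\Big(-\int_0^sh\Big),\qquad
\Gamma=\frac12\int_0^\tau\beta\,ds=\Big[\operatorname{artanh}\bar u-\frac1{\bar u}\Big]_{x=0}^{L}.
\]
The feedback law takes the form ${\cal D}u=-g\,u_t$ at $x=0$, with
\begin{equation}\label{gdef}
g=\bar u_0-k\,(1-\bar u_0^2).
\end{equation}
Thus $k\geq0$ corresponds to $g\leq\bar u_0$. For $g>0$ the inlet feeds energy into the system, in competition with the interior damping $\beta$.

\section{Well--posedness}

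We call $(\varphi,\psi,b)\in C^2([0,L])\times C^1([0,L])\times C^2([0,\infty))$ {\em compatible} if $0<\bar u+\varphi<1$ and
\begin{gather*}
\varphi(L)=b(0),\qquad \psi(L)=b_t(0),\qquad \varphi_x(0)=k\,\psi(0),\\
u_{tt}(0,L)=b_{tt}(0),\qquad \psi_x(0)=k\,u_{tt}(0,0),
\end{gather*}
where $u_{tt}(0,\cdot)$ is computed from (\ref{wave}). Define $\partial_\pm=\partial_t+(v\pm1)\,\partial_x$ and
\[
P=(1+v)\,\partial_-u,\qquad Q=(1-v)\,\partial_+u .
\]
For $0<v<1$ the map $(u_t,u_x)\mapsto(P,Q)$ is invertible, and $P+Q=2u_t$. The principal part of $\partial_+\partial_-$ and of $\partial_-\partial_+$ is that of (\ref{wave}). Therefore
\begin{equation}\label{PQ}
\partial_+P=f_+(x,u,P,Q),\qquad \partial_-Q=f_-(x,u,P,Q)
\end{equation}
with smooth functions $f_\pm$. Their linear parts can be read off from (\ref{string}), because $\partial_t\pm{\cal D}=(1\mp\bar u)(\partial_t+(\bar u\pm1)\partial_x)$. This gives
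\begin{equation}\label{fpm}
f_\pm=-\frac{\alpha_+P+\alpha_-Q+h_su}{1\mp\bar u}+O(u^2+P^2+Q^2).
\end{equation}
With $g(v)=v-k(1-v^2)<1$, the boundary conditions become
\begin{equation}\label{PQbc}
P=\frac{1+g(v)}{1-g(v)}\,Q\quad\mbox{at }x=0,\qquad Q=-P+2b_t\quad\mbox{at }x=L .
\end{equation}

\begin{theorem}\label{wp}
Let $k\geq0$ and let the data be compatible. Then (\ref{sys}) has a unique maximal solution $u\in C^2([0,T_{\max})\times[0,L])$ with $0<v<1$. If $v$ stays in a compact subset of $(0,1)$ and $u_t$, $u_x$ stay bounded, then $T_{\max}=\infty$.
\end{theorem}

{\bf Proof.} The classical local theory \cite{LY,Li}, applied to the first order system for $(u,P,Q)$, gives the statement under the additional assumption that the second derivatives of $u$ stay bounded on bounded time intervals. We check that this assumption follows from the others. Along the respective characteristics, $P_x$ and $Q_x$ satisfy the differentiated equations (\ref{PQ}),
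\[
\partial_+P_x=-v_xP_x+\tfrac{d}{dx}f_+,\qquad \partial_-Q_x=-v_xQ_x+\tfrac d{dx}f_- ,
\]
in integral form. The right-hand sides are affine in $(P_x,Q_x)$ with bounded coefficients. If we differentiate (\ref{PQbc}) in $t$ and use (\ref{PQ}), we get $|P_x|\leq C(1+|Q_x|)$ at $x=0$ and $|Q_x|\leq C(1+|P_x|+|b_{tt}|)$ at $x=L$. On a time interval of length $L/2$, a backward characteristic is reflected at most once. Gronwall's Lemma on successive intervals of this length bounds $P_x$ and $Q_x$, and (\ref{PQ}) then bounds $P_t$ and $Q_t$. \eop

\section{Exponential Decay}

For $\lambda\in\mathbb C$ let $y=y(s,\lambda)$ solve
\begin{equation}\label{ode}
y_{ss}-(h\,y)_s=(\lambda^2+\beta\lambda)\,y,\qquad y(\tau)=0,\quad y_s(\tau)=-1,
\end{equation}
and define the entire function
\[
\Delta_g(\lambda)=-y_s(0,\lambda)-g\,\lambda\,y(0,\lambda).
\]
By (\ref{string}), the function
\begin{equation}\label{mode}
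\exp\Big(\lambda t+\lambda\int_0^x\frac{\bar u}{D}\Big)\,y(s(x),\lambda)
\end{equation}
solves the linearized system if and only if $\Delta_g(\lambda)=0$. So the zeros of $\Delta_g$ are the eigenvalues. The {\em spectral gap} is
\[
\gamma_*=-\sup\{\Re\lambda:\ \Delta_g(\lambda)=0\},
\]
with $\gamma_*=\infty$ if there is no zero. Let ${\cal G}$ be the set of all real $g$ for which $\Delta_g$ has a zero on the imaginary axis. We define the {\em critical parameter} $k_*$ by
\begin{equation}\label{kstar}
g_*=\min\{\tanh\Gamma,\ \inf{\cal G}\},\qquad k_*=\frac{\bar u_0-g_*}{1-\bar u_0^2}.
\end{equation}
For $p\in\{2,\infty\}$ we measure the state by
\[
N_p(t)=\|u(t,\cdot)\|_{L^\infty(0,L)}+\|u_x(t,\cdot)\|_{L^p(0,L)}+\|u_t(t,\cdot)\|_{L^p(0,L)},
\]
and functions of time by the fading memory norms
\[
[f]_{p,\gamma}(t)=\big\|\e^{-\gamma(t-\cdot)}f\big\|_{L^p(0,t)}.
\]

\begin{theorem}\label{main}
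Let $\theta\geq0$, $L>0$, a stationary state $\bar u$ and $k\geq0$ be given.
\begin{enumerate}
\item[(i)] We have $\gamma_*>0$ if and only if $k>k_*$. Moreover,
\begin{equation}\label{kbounds}
\frac{\bar u_0-\tanh\Gamma}{1-\bar u_0^2}\leq k_*\leq\frac{\bar u_0}{1-\bar u_0^2},
\end{equation}
and the second inequality is strict if $\theta>0$.
\item[(ii)] Let $k>k_*$ and $0<\gamma<\gamma_*$. There exist $\varepsilon>0$ and $C>0$ such that for all compatible data with
\begin{equation}\label{small}
N_\infty(0)+\sup_{t\geq0}\big(|b(t)|+|b_t(t)|\big)\leq\varepsilon
\end{equation}
system (\ref{sys}) has a unique solution $u\in C^2([0,\infty)\times[0,L])$, and for $p\in\{2,\infty\}$ and all $t\geq0$
\begin{equation}\label{iss}
N_p(t)\leq C\,\e^{-\gamma t}N_p(0)+C\,\big[\,|b|+|b_t|\,\big]_{p,\gamma}(t).
\end{equation}
\item[(iii)] Conversely, let $\gamma\in\mathbb R$, $C>0$ and $p\in\{2,\infty\}$. Assume that for each $T>0$ all compatible data with $b=0$ that are sufficiently small in $C^2\times C^1$ (in dependence on $T$) generate a solution with $N_p(t)\leq C\e^{-\gamma t}N_p(0)$ on $[0,T]$. Then $\gamma\leq\gamma_*$.
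\end{enumerate}
In particular, $\bar u$ is locally exponentially stable if and only if $k>k_*$.
\end{theorem}

\begin{remark}
Fix $\theta>0$ and $\bar u_0\in(0,1)$. Since $\Gamma\to0$ as $L\to0$, inequality (\ref{kbounds}) shows that a parameter $k\geq0$ stabilizes the pipes of all lengths on which the flow stays subsonic if and only if $k\geq\bar u_0/(1-\bar u_0^2)$. In the original units this is
\[
k\geq\frac{\bar u_0}{a^2-\bar u_0^2}.
\]
The assumptions of \cite{GS} imply $\bar u<a/4$ and $k>1/a$, so they lie in this range.
\end{remark}

\begin{remark}
Let $k>k_*$ and let (\ref{small}) hold. Assume that $|b|+|b_t|\leq r(t)$, where $r>0$ and $\e^{\gamma t}r(t)$ is nondecreasing. Examples are multiples of $\e^{-\nu t}$ with $0\leq\nu\leq\gamma$ and of $(t+j/\gamma)^{-j}$ with $j>0$. Then (\ref{iss}) gives $N_\infty(t)=O(r(t))$. This confirms the expectation in \cite{GS}, and it is optimal because $N_\infty\geq|b|+|b_t|$. If instead (\ref{noise}) holds for all $t\geq T_{period}$ with any $\nu>0$, $\nu\neq2\gamma$, then summation over the periods gives
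\[
N_2(t)^2\leq C\,\big(N_2(0)^2+C_\nu\big)\,\e^{-\min\{\nu,\,2\gamma\}\,t}\qquad\mbox{for all }t\geq0 .
\]
\end{remark}

\begin{remark}
For $\theta>0$, Lemma \ref{energy} below gives $g_*\geq g_1$ with
\begin{equation}\label{g1}
g_1=\frac{\beta_0}2\int_0^\tau\exp\Big(-\int_0^s\Big(\beta+h+\frac{h_s}{\sqrt{h_s(0)}}\Big)\Big)\,ds .
\end{equation}
For fixed $\theta$, $L$ and $\bar u_0\to0$, both $g_1$ and $\tanh\Gamma$ equal $\theta L\bar u_0/2+O(\bar u_0^2)$. Hence
\[
k_*=\bar u_0\,\big(1-\tfrac12\theta L\big)+O(\bar u_0^2).
\]
If $\bar u_0\leq1/10$ and $\theta L\geq3$, then every $k\geq0$ stabilizes. Indeed, $z_0\geq100$ and $\theta\tau\geq3$. For $\theta s\leq3$ the inner integrand in (\ref{g1}) is at most $0.14\,\theta$ by (\ref{coeff}). So $g_1\geq\frac32\e^{-0.21}\,\bar u_0>\bar u_0$, that is $k_*<0$.
\end{remark}

\begin{remark}
Fix $\theta$, $L$ and $k>1$, and let $\bar u_0\to0$. Then $g\to-k$, $\tau\to L$, $\Gamma\to0$, and the constant $c$ in Lemma \ref{asym} below tends to zero. That lemma therefore shows that the decay rate $2\gamma_*$ of the energy tends to $\frac1L\ln\frac{k+1}{k-1}$. This is the optimal rate for the linear wave equation. It exceeds the rate $\mu$ of \cite{GS} by a factor of more than $8\e$.
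\end{remark}

For the proof of Theorem \ref{main} we need three lemmas on the eigenvalues and three lemmas on the evolution in time.

\subsection{The eigenvalues}

For $g<1$ we define the decay rate at high frequencies
\[
\gamma_\infty=\frac1\tau\Big(\Gamma+\frac12\ln\Big|\frac{1-g}{1+g}\Big|\Big),
\]
with $\gamma_\infty=\infty$ for $g=-1$. Note that $\gamma_\infty>0$ if and only if $g<\tanh\Gamma$.

\begin{lemma}\label{asym}
There is a constant $c$ such that for all $\lambda\in\mathbb C$ and $g<1$
\begin{equation}\label{asymp}
\Big|\frac{2\,\Delta_g(\lambda)}{\sqrt{m(\tau)}}-(1-g)\,\e^{\lambda\tau+\Gamma}-(1+g)\,\e^{-\lambda\tau-\Gamma}\Big|\leq c\,(1+|g|)\,\frac{\e^{\tau|\Re\lambda|}}{1+|\lambda|}.
\end{equation}
It tends to zero if $\tau$ stays bounded and $\beta,h\to0$ in $C^1$. We have $\gamma_*\leq\gamma_\infty$. For $\gamma<\gamma_\infty$, the zeros with $\Re\lambda\geq-\gamma$ lie in a bounded set, locally uniformly in $g$.
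\end{lemma}

{\bf Proof.} In this proof let $P=\lambda y-y_s$ and $Q=\lambda y+y_s$. Then $P(\tau)=1$, $Q(\tau)=-1$, $2y_s=Q-P$ and
\[
P_s=-(\lambda+\alpha_+)P-\alpha_-Q-h_sy,\qquad Q_s=(\lambda+\alpha_-)Q+\alpha_+P+h_sy .
\]
Gronwall's Lemma gives $|P|+|Q|+|y|\leq C\e^{(\tau-s)|\Re\lambda|}$. Since $2\lambda y=P+Q$, a bound of the same form holds for $(1+|\lambda|)|y|$. The functions $\tilde P=P+\alpha_-y$ and $\tilde Q=Q+\alpha_+y$ satisfy
\begin{align*}
\tilde P_s&=-(\lambda+\alpha_+)\tilde P+\big((\alpha_+)_s+\alpha_+\alpha_-\big)y,\\
\tilde Q_s&=(\lambda+\alpha_-)\tilde Q+\big((\alpha_-)_s-\alpha_+\alpha_-\big)y .
\end{align*}
By variation of constants, $P(0)=\exp(\lambda\tau+\int_0^\tau\alpha_+)$ and $Q(0)=-\exp(-\lambda\tau-\int_0^\tau\alpha_-)$, up to errors $O(\e^{\tau|\Re\lambda|}/(1+|\lambda|))$. Each error term contains a factor $\alpha_\pm$ or $(\alpha_\pm)_s$. As $2\Delta_g=(1-g)P(0)-(1+g)Q(0)$, this yields (\ref{asymp}) and the statement on $c$.

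For $\Re\lambda\geq-\gamma>-\gamma_\infty$, the modulus of the sum of the two exponential terms in (\ref{asymp}) is at least a positive multiple of $\e^{\tau\Re\lambda}$. This bounds the zeros. For $g\neq-1$ this sum is periodic in $\Im\lambda$ and has zeros on the line $\Re\lambda=-\gamma_\infty$. By Rouch\'e's theorem $\Delta_g$ has zeros whose real parts tend to $-\gamma_\infty$. Hence $\gamma_*\leq\gamma_\infty$. \eop

For a zero $\lambda$ of $\Delta_g$ we have $y(0)\neq0$, because otherwise $y_s(0)=0$ as well. In the next two lemmas we rescale the eigenfunction so that $y(0)=1$, and we put
\[
I_0=\int_0^\tau m\,\big(|y_s|^2+h_s|y|^2\big)\,ds,\qquad I_1=\int_0^\tau m\,\beta\,|y|^2\,ds,\qquad I_2=\int_0^\tau m\,|y|^2\,ds .
\]

\begin{lemma}\label{energy}
If $g<0$, or if $g=0$ and $\theta>0$, all zeros of $\Delta_g$ have negative real part. If $\Delta_g(i\eta)=0$ with $g,\eta\in\mathbb R$, then $\eta\neq0$ and
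\begin{equation}\label{axis}
I_1=g,\qquad I_0=\eta^2I_2,\qquad \eta^2\geq h_s(0),\qquad \beta_0I_2\leq g .
\end{equation}
We have $g_*=0$ for $\theta=0$, and $g_*\geq g_1>0$ for $\theta>0$.
\end{lemma}

{\bf Proof.} Equation (\ref{ode}) reads $(my_s)_s=m(\lambda^2+\beta\lambda+h_s)y$. We multiply by $\bar y$ and integrate to obtain
\[
I_2\,\lambda^2+(I_1-g)\,\lambda+I_0=0,\qquad I_0,\,I_2>0 .
\]
Together with the monotonicity of $\beta$ and $h_s$, this implies all assertions except $g_*\geq g_1$.

Let $\theta>0$, $\lambda=i\eta$ and ${\cal E}=m(|y_s|^2+\eta^2|y|^2)$. Then ${\cal E}(0)\geq\eta^2$ and
\[
{\cal E}_s=-h\,{\cal E}+2mh|y_s|^2+2m\Re\big((h_s+i\beta\eta)\,y\,\bar y_s\big)\geq-\Big(h+\beta+\frac{h_s}{|\eta|}\Big){\cal E}.
\]
By (\ref{axis}) we have $|\eta|\geq\sqrt{h_s(0)}$ and $\int_0^\tau{\cal E}\,ds\leq2\eta^2I_2\leq2\eta^2g/\beta_0$. Hence $g\geq g_1$ for all $g\in{\cal G}$. Finally $g_1\leq\frac12\int_0^\tau\beta\exp(-\int_0^s\beta)\,ds=\frac12(1-\e^{-2\Gamma})\leq\tanh\Gamma$. \eop

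The next lemma excludes that stability, once lost, is regained for a smaller $k\geq0$.

\begin{lemma}\label{crossing}
Let $\theta>0$, $g\leq\bar u_0$ and $\Delta_g(i\eta)=0$ with $\eta\in\mathbb R$. Then this zero is simple, and the branch of zeros $\lambda(g)$ through it satisfies $\Re\frac{d\lambda}{dg}>0$ at this point.
\end{lemma}

{\bf Proof.} By conjugation and by rescaling $s$ and $\lambda$, we may assume that $\eta>0$ and $\theta=1$. We use the variable $z=z_0-s\in[z_L,z_0]$. A prime denotes $d/dz$, and integrals without limits are taken over $[z_L,z_0]$. We have
\[
y''+(hy)'=(\lambda^2+\beta\lambda)y,\qquad m=\frac{\zeta\sqrt z}{\zeta_0\sqrt{z_0}},\qquad m'=hm .
\]
Near $i\eta$ the equation $\Delta_g(\lambda)=0$ is equivalent to $Y(\lambda)=g$, where $Y(\lambda)=y'(z_0)/(\lambda y(z_0))$. So it suffices to prove $\Re Y_\lambda(i\eta)>0$. From now on $\lambda=i\eta$.

\medskip
{\em Step 1: Two multiplier identities.} The function $w=\sqrt m\,y=A+iB$, with $A$, $B$ real, satisfies
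\[
w''=\Omega w,\qquad w(z_L)=0,\qquad w(z_0)=1,\qquad w'(z_0)=g\lambda+\tfrac12h_0,
\]
where $\Omega=\lambda^2+\beta\lambda+V$ and
\[
V=\frac{h^2}4-\frac{h'}2=\frac5{16z^2}+\frac1{4z\zeta}+\frac3{4\zeta^2}.
\]
We put
\[
W=2V+\zeta V'=\frac{7z-5}{8z^3\zeta},\qquad c_0=\tfrac12\big(h_0-\zeta_0h'(z_0)\big).
\]
Integration of $\big(m(y\,y_\lambda'-y'y_\lambda)\big)'=(2\lambda+\beta)my^2$ gives $g+\lambda Y_\lambda=\int(2\lambda+\beta)w^2$. Hence
\[
\eta^2\Re Y_\lambda=-\Re\int(2\lambda^2+\beta\lambda)\,w^2 .
\]
Since $\zeta\beta=\sqrt z$, we have
\[
\big(\zeta(w'^2-\Omega w^2)-ww'\big)'=-(2\Omega+\zeta\Omega')w^2=-\Big(2\lambda^2+\beta\lambda+\frac{\lambda}{2\sqrt z}+W\Big)w^2 .
\]
We integrate and take real parts. This yields
\begin{equation}\label{bilinear}
\eta^2\Re Y_\lambda=\zeta_0(1-g^2)\eta^2-c_0-\zeta_L\Re\big(w'(z_L)^2\big)+\int W(A^2-B^2)-\eta\int\frac{AB}{\sqrt z}.
\end{equation}
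Next let $f=\eta^{-1}\Im(w'\bar w)$. Then $f'=\beta|w|^2$, $f(z_L)=0$ and $f(z_0)=g$. Moreover,
\[
\big(\zeta(|w'|^2+(\eta^2-V)|w|^2)-\Re(w'\bar w)\big)'=2\eta^2\big(|w|^2+\sqrt z\,f\big)-W|w|^2,
\]
and therefore
\begin{equation}\label{hermitian}
\zeta_0(1+g^2)\eta^2-c_0=\zeta_L|w'(z_L)|^2+2\eta^2\int\big(|w|^2+\sqrt z\,f\big)-\int W(A^2+B^2).
\end{equation}
We eliminate $c_0$ from (\ref{bilinear}) and (\ref{hermitian}). The two terms at $z_L$ have a nonnegative sum, so
\begin{equation}\label{combined}
\tfrac12\Re Y_\lambda\geq\int\big(|w|^2+\sqrt z\,f\big)-\zeta_0g^2-\int\Big(\frac{WB^2}{\eta^2}+\frac{AB}{2\eta\sqrt z}\Big).
\end{equation}
Define the positive concave function
\[
\Phi(z)=\sqrt z-\Big(\frac1\beta\Big)'=z^{1/2}-\tfrac12z^{-1/2}-\tfrac12z^{-3/2}=\frac{\zeta\,(2z+1)}{2z^{3/2}}.
\]
We use Fubini's theorem, $g=\int\beta|w|^2$ and $1/\beta_0=\zeta_0\bar u_0$ to obtain
\begin{align*}
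\int\big(|w|^2+\sqrt z\,f\big)-\zeta_0g^2&=\int\Big(\frac1\beta+\int_z^{z_0}\sqrt\sigma\,d\sigma-\zeta_0g\Big)\beta|w|^2\\
&=\int\Big(\zeta_0(\bar u_0-g)+\int_z^{z_0}\Phi(\sigma)\,d\sigma\Big)\beta|w|^2 .
\end{align*}
Since $g\leq\bar u_0$ and $\Phi$ is concave, (\ref{combined}) implies
\begin{equation}\label{step1}
\tfrac12\Re Y_\lambda\geq\int\frac{\Phi(z)+\Phi(z_0)}2\,s\,\beta|w|^2-\int\Big(\frac{WB^2}{\eta^2}+\frac{AB}{2\eta\sqrt z}\Big).
\end{equation}

{\em Step 2: Lower bounds for the frequency.} We claim that
\begin{equation}\label{freq}
1/\eta\leq\zeta_0,\qquad 1/\eta\leq\Phi(z_0).
\end{equation}
The first inequality follows from (\ref{axis}) and (\ref{coeff}). For the second let $\chi=\frac12(\frac1z+\frac1\zeta)$. Then
\[
-h'-\chi'-h\chi-\chi^2=\frac14\Big(\frac1\zeta-\frac1z\Big)\Big(\frac3\zeta-\frac2z\Big)\geq0,
\]
and integration by parts gives
\[
I_0=\chi(z_0)+\int m\,|y'-\chi y|^2+\int m\,(-h'-\chi'-h\chi-\chi^2)\,|y|^2\geq\chi(z_0).
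\]
By (\ref{axis}) we have $I_2\leq\bar u_0/\beta_0=\zeta_0/z_0$. Hence $\eta^2=I_0/I_2\geq(2z_0-1)/(2\zeta_0^2)$, and
\[
\eta^2\,\Phi(z_0)^2\geq\frac{(2z_0-1)(2z_0+1)^2}{8z_0^3}=1+\frac{4z_0^2-2z_0-1}{8z_0^3}>1 .
\]

{\em Step 3: The phase of the eigenfunction.} We claim that on $[z_L,z_0]$
\begin{equation}\label{phase}
AB\leq\eta s\,|w|^2,\qquad B^2\leq2\eta s\,|w|^2 .
\end{equation}
This is obvious where $\eta s\geq\frac12$. In the range $\eta s\leq\frac12$, consider the largest interval starting at $s=0$ on which $y_1=\Re y$ is positive. There $(B/A)'=\eta f/A^2\geq0$, and $B(z_0)=0$. Thus $B\leq0$, and so
\[
y_1''+(hy_1)'=-\eta^2y_1-\beta\eta\Im y\geq-\eta^2y_1 .
\]
From (\ref{coeff}) we get $h'\leq-h^2/2$. Hence $\xi=y_1'/y_1$, which vanishes at $s=0$, satisfies
\[
\frac{d\xi}{ds}\leq\eta^2+\xi^2+h\xi+h'\leq\eta^2+\tfrac32\,\xi^2 .
\]
It follows that $\xi\leq\sqrt{2/3}\,\eta\tan(\sqrt{3/2}\,\eta s)$. Since $\frac d{ds}\ln y_1=-\xi$, we obtain
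\[
y_1\geq\cos^{2/3}\big(\sqrt{3/2}\,\eta s\big)\geq1-\tfrac34\eta^2s^2\geq\tfrac{13}{16}.
\]
So the interval is the whole range $\eta s\leq\frac12$, and on it $AB\leq0$ and $y_1^2\geq\frac12$. By (\ref{freq}) we also have $\zeta=\zeta_0-s\geq\zeta_0/2$ there, hence $m\geq\bar u_0/2$. As $f\leq g\leq\bar u_0$, this gives $f/A^2=f/(my_1^2)\leq4$. Therefore $|B|/A\leq4\eta s$, and $B^2\leq4\eta s\,A|B|\leq2\eta s\,|w|^2$. This proves (\ref{phase}).

\medskip
{\em Step 4: Conclusion.} For $z\geq1$ we have $7z-5\leq2z^{7/2}$ and $3\sqrt z\leq2z+1$. These inequalities say that $W\leq\beta/4$ and $1/(2\sqrt z)\leq\beta\,\Phi/3$. With (\ref{phase}) and (\ref{freq}) we get
\[
\frac{WB^2}{\eta^2}+\frac{AB}{2\eta\sqrt z}\leq\Big(\frac{\Phi(z_0)}2+\frac{\Phi(z)}3\Big)\,s\,\beta|w|^2 .
\]
Now (\ref{step1}) yields $\Re Y_\lambda\geq\frac13\int\Phi\,s\,\beta|w|^2>0$. \eop

\subsection{The evolution in time}

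In this subsection $k\geq0$ is fixed, and $n(t)=\|u(t,\cdot)\|_{L^\infty(0,L)}$. We first show that the derivatives of $u$ are controlled by $n$.

\begin{lemma}\label{damping}
Let $0<\gamma<\gamma_\infty$. There exist $\varepsilon_0>0$ and $C>0$, independent of $T$, such that every $C^2$--solution of (\ref{sys}) on $[0,T]$ with $N_\infty\leq\varepsilon_0$ satisfies, for $p\in\{2,\infty\}$ and $t\in[0,T]$,
\begin{equation}\label{damp}
N_p(t)\leq C\Big(\e^{-\gamma t}N_p(0)+n(t)+\big[\,n+|b_t|\,\big]_{p,\gamma}(t)\Big).
\end{equation}
With a constant $C_T$ that depends on $T$, it also satisfies
\begin{equation}\label{finite}
N_p(t)\leq C_T\big(N_p(0)+\|b_t\|_{L^p(0,t)}\big).
\end{equation}
\end{lemma}

{\bf Proof.} Choose $\tilde\gamma\in(\gamma,\gamma_\infty)$. Then $|\frac{1+g}{1-g}|\,\e^{2\tilde\gamma\tau-2\Gamma}<1$. So there are $d>0$ and $\kappa<1$ with $d\,|\frac{1+g}{1-g}|\leq\kappa$ and $d^{-1}\e^{2\tilde\gamma\tau-2\Gamma}\leq\kappa$. Define
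\begin{align*}
\hat P&=d\,\exp\Big(\int_0^x\Big(\frac{\alpha_+}D-\frac{\tilde\gamma}{1+\bar u}\Big)\Big)\,(P+\alpha_-u),\\
\hat Q&=\exp\Big(-\int_0^x\Big(\frac{\alpha_-}D-\frac{\tilde\gamma}{1-\bar u}\Big)\Big)\,(Q+\alpha_+u).
\end{align*}
Since $\partial_+u=Q/(1-v)$ and $\partial_-u=P/(1+v)$, the terms $\alpha_\mp u$ cancel the linear coupling between $P$ and $Q$ in (\ref{fpm}). The weights turn the diagonal coefficients into $\tilde\gamma$. Thus for small $\varepsilon_0$
\begin{equation}\label{hat}
|\partial_+\hat P+\tilde\gamma\hat P|+|\partial_-\hat Q+\tilde\gamma\hat Q|\leq Cn+C\varepsilon_0\big(|\hat P|+|\hat Q|\big).
\end{equation}
The quotient of the second weight and the first at $x=L$ is $d^{-1}\e^{2\tilde\gamma\tau-2\Gamma}$. So (\ref{PQbc}) gives
\begin{equation}\label{hatbc}
|\hat P|\leq\kappa|\hat Q|+Cn\ \mbox{ at }x=0,\qquad |\hat Q|\leq\kappa|\hat P|+C(n+|b_t|)\ \mbox{ at }x=L .
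\end{equation}

Let $p=\infty$. Let $M(t)$ be the supremum of $\e^{\gamma t'}\max\{|\hat P|,|\hat Q|\}(t',x)$ over $[0,t]\times[0,L]$. Every backward characteristic reaches the initial line or the boundary within a uniformly bounded time. We integrate (\ref{hat}) along it and use (\ref{hatbc}) to get
\[
M(t)\leq M(0)+(\kappa+C\varepsilon_0)\,M(t)+C\e^{\gamma t}\,[\,n+|b_t|\,]_{\infty,\gamma}(t).
\]
If $\kappa+C\varepsilon_0<1$, this implies (\ref{damp}).

Let $p=2$, and put $E=\int_0^L\frac{\hat P^2}{1+\bar u}+\frac{\hat Q^2}{1-\bar u}\,dx$. The functions $\frac{1\pm v}{1\pm\bar u}$ differ from $1$ by $O(\varepsilon_0)$ in $C^1([0,L])$. Hence (\ref{hat}) and integration by parts yield
\[
\frac{dE}{dt}\leq-(2\tilde\gamma-C\varepsilon_0)E+Cn\sqrt E+\Big[\frac{1-v}{1-\bar u}\,\hat Q^2-\frac{1+v}{1+\bar u}\,\hat P^2\Big]_{x=0}^L .
\]
For small $\varepsilon_0$, (\ref{hatbc}) and Young's inequality give $\frac{dE}{dt}\leq-2\gamma E+C(n+|b_t|)^2$. This implies (\ref{damp}).

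Finally, for each $\delta>0$ we have $n\leq\delta\|u_x\|_{L^p}+C_\delta\|u\|_{L^p}$, and hence
\[
n(t)\leq\delta N_p(t)+C_\delta\Big(N_p(0)+\int_0^tN_p\,dt'\Big).
\]
We insert this into (\ref{damp}) with a small $\delta$ and apply Gronwall's Lemma to $\sup_{[0,t]}N_p$. This gives (\ref{finite}). \eop

Let $X=\{(\varphi,\psi)\in H^1(0,L)\times L^2(0,L):\varphi(L)=0\}$. The map from $(u,u_t)$ to $(P,Q)=(u_t-{\cal D}u,\,u_t+{\cal D}u)$ is an isomorphism of $X$ onto $L^2\times L^2$. It turns the linearized system into a bounded perturbation of two transport equations with reflecting boundary conditions. So the linearized system defines a $C_0$--semigroup $S(t)$ on $X$. Its generator has compact resolvent, and its spectrum is the set of zeros of $\Delta_g$.

\begin{lemma}\label{linear}
If $0<\gamma<\gamma_*$, then $\|S(t)\|\leq C\e^{-\gamma t}$ for all $t\geq0$.
\end{lemma}

{\bf Proof.} Let $\gamma<\gamma_1<\gamma_*$. By Lemma \ref{asym} we have $\gamma_1<\gamma_\infty$. The proof of (\ref{damp}) for $p=2$, with $v$ replaced by $\bar u$ and with the rate $\gamma_1$, applies to strong solutions of the linearized system. By density the estimate holds for all orbits of $S$. By the Arzel\`a--Ascoli theorem, the map from the initial state in $X$ to $u\in C([0,t]\times[0,L])$ is compact. Hence $\limsup_j\|S(t)U_j\|\leq C\e^{-\gamma_1t}$ for every weakly null sequence of unit vectors $U_j$. Since $X$ is a Hilbert space, the essential norm of $S(t)$ is at most $C\e^{-\gamma_1t}$. The growth bound of a $C_0$--semigroup is the maximum of its essential growth bound and the spectral bound of its generator \cite[Corollary IV.2.11]{EN}. So it is at most $-\gamma_1$. \eop

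\begin{lemma}\label{limit}
Let $u^j$ be $C^2$--solutions of (\ref{sys}) on $[0,T]$ with data $(\varphi^j,\psi^j,b^j)$, and let $0<\delta_j\to0$. Assume that $\sup_{[0,T]}N_2=O(\delta_j)$ for $u^j$, that $b^j/\delta_j\to0$ uniformly on $[0,T]$, and that $(\varphi^j,\psi^j)/\delta_j$ converges weakly in $H^1\times L^2$ to $U$. Then $U\in X$, and $u^j/\delta_j$ converges uniformly on $[0,T]\times[0,L]$ to the first component of $S(t)U$.
\end{lemma}

{\bf Proof.} By the feedback law, the flux in (\ref{div}) satisfies $G=\partial_t\Psi(v)+\Theta(v)$ at $x=0$, where
\[
\Psi(v)=\int_{\bar u_0}^v\big(k(1-\sigma^2)-2\sigma\big)\,d\sigma,\qquad \Theta(v)=(1-v^2)\,\bar u_x(0)-\tfrac\theta2v^3 .
\]
Let $R=v_t+\frac\theta2(v^2-\bar u^2)$. For $\vartheta\in C_c^\infty([0,T)\times[0,L))$, equation (\ref{div}) gives
\begin{multline}\label{weak}
\int_0^T\!\!\int_0^L(G\,\vartheta_x-R\,\vartheta_t)\,dx\,dt+\int_0^T\big(\Theta(v)\,\vartheta-\Psi(v)\,\vartheta_t\big)(t,0)\,dt\\
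=\int_0^L(R\,\vartheta)(0,x)\,dx+\big(\Psi(v)\,\vartheta\big)(0,0).
\end{multline}
The expressions $G$, $R$, $\Psi$, $\Theta$ vanish at $\bar u$. The first two differ from their linearizations by $O(|u|(|u|+|u_x|+|u_t|))$, and the last two by $O(u^2)$.

Every subsequence of $u^j/\delta_j$ has a further subsequence that converges uniformly, with first derivatives converging weakly in $L^2$. We divide (\ref{weak}) by $\delta_j$. It follows that the limit vanishes at $x=L$ and satisfies the linearization of (\ref{weak}) with the initial state $U\in X$. This is the weak form of the linearized system, and by density the orbit $S(t)U$ satisfies it too.

Extend the difference of the two weak solutions by zero to $t<0$ and convolve it in $t$ with a mollifier. The result is smooth in $t$ with values in $H^1$. By the weak form it has values in $H^2$ and satisfies (\ref{lin}) and both boundary conditions. It is therefore an orbit of $S$ that starts from zero, so it vanishes. Hence the two weak solutions agree. \eop

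\subsection{Proof of Theorem \ref{main}}

{\bf Proof of (i).} The bounds (\ref{kbounds}) follow from (\ref{kstar}) and Lemma \ref{energy}. By (\ref{gdef}) we have $g\leq\bar u_0$, and $k>k_*$ means $g<g_*$. By Lemma \ref{asym}, $\gamma_*>0$ holds if and only if $g<\tanh\Gamma$ and $\Delta_g$ has no zero with $\Re\lambda\geq0$. Moreover, such zeros stay in a bounded set while the parameter varies in a compact subset of $(-\infty,\tanh\Gamma)$.

Let $g<g_*$. For parameters below $g_*$ there is no zero on the imaginary axis. So by the argument principle the number of zeros in the right half-plane is constant on $(-\infty,g_*)$. By Lemma \ref{energy} it is zero for negative parameters. Hence $\gamma_*>0$.

Let $g_*\leq g\leq\bar u_0$. If $g\geq\tanh\Gamma$, then $\gamma_*\leq\gamma_\infty\leq0$. Otherwise $\theta>0$ and $g_*=\inf{\cal G}$, and this infimum is attained because the zeros stay bounded. Consider the set of all $\tilde g\in[g_*,g]$ for which $\Delta_{\tilde g}$ has a zero with $\Re\lambda\geq0$. It is closed and contains $g_*$, so it has a largest element. Suppose that this element is less than $g$, and increase it slightly. A zero with positive real part persists by Rouch\'e's theorem. A zero on the imaginary axis moves into the right half-plane by Lemma \ref{crossing}. In both cases we contradict maximality. So $g$ belongs to the set, and $\gamma_*\leq0$.

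\medskip
{\bf Proof of (ii).} Choose $\gamma<\gamma_1<\gamma_2<\gamma_3<\gamma_*$, and use Lemma \ref{damping} with the rate $\gamma_3$. For an interval $J$ write $\|b\|_{p,J}=\|\,|b|+|b_t|\,\|_{L^p(J)}$. We claim that there are $T>0$, $\varepsilon_1\in(0,\varepsilon_0]$ and $C_1>0$ such that every solution on $[0,T]$ with $N_\infty\leq\varepsilon_1$ satisfies
\begin{equation}\label{onestep}
N_p(T)\leq\e^{-\gamma_1T}N_p(0)+C_1\|b\|_{p,(0,T)},\qquad p\in\{2,\infty\}.
\end{equation}

Fix $T$ and $p$, and suppose that no such $\varepsilon_1$ and $C_1$ exist. Then there are solutions $u^j$ whose norms satisfy $N^j_\infty\leq1/j$ on $[0,T]$ and
\begin{equation}\label{contra}
N^j_p(T)>\e^{-\gamma_1T}\delta_j+j\,\|b^j\|_{p,(0,T)},\qquad \delta_j:=N_p^j(0)\to0 .
\end{equation}
By (\ref{finite}) we have $(j-C_T)\|b^j\|_{p,(0,T)}<C_T\delta_j$. So $\delta_j>0$ for large $j$, $\|b^j\|_{p,(0,T)}/\delta_j\to0$, and $N^j_p=O(\delta_j)$ on $[0,T]$. Along a subsequence Lemma \ref{limit} applies, with a limit $U$ whose norm is bounded in terms of $L$ only. Lemma \ref{linear} gives
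\[
\|u^j(t,\cdot)\|_{L^\infty}/\delta_j\leq C\e^{-\gamma_2t}+o(1)
\]
uniformly on $[0,T]$. We insert this into (\ref{damp}). Since $\gamma_3>\gamma_2$, we obtain
\[
\limsup_{j}N^j_p(T)/\delta_j\leq C_2\,\e^{-\gamma_2T}
\]
with a constant $C_2$ that does not depend on $T$. If $T$ is so large that $C_2\e^{-\gamma_2T}<\e^{-\gamma_1T}$, this contradicts (\ref{contra}). Thus (\ref{onestep}) holds.

Now let $u$ be the maximal solution, and assume that $N_\infty\leq\varepsilon_1$ on $[0,t]$. Let $lT\leq t<(l+1)T$ with an integer $l\geq0$, and let $J_j=(jT,(j+1)T)\cap(0,t)$. We apply (\ref{onestep}) on $J_0,\dots,J_{l-1}$ and (\ref{finite}) on $J_l$. This gives
\[
N_p(t)\leq C\e^{-\gamma_1t}N_p(0)+C\sum_{j=0}^l\e^{-\gamma_1(t-jT)}\,\|b\|_{p,J_j}.
\]
We have $\|b\|_{p,J_j}\leq\e^{\gamma(t-jT)}[\,|b|+|b_t|\,]_{p,\gamma}(t)$ and $\gamma<\gamma_1$. Summing the geometric series, we obtain (\ref{iss}) at the time $t$, with a constant $C\geq1$ that is independent of $t$.

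For $p=\infty$ this shows $N_\infty(t)\leq C\varepsilon$ as long as $N_\infty\leq\varepsilon_1$. We may assume that $\varepsilon_1<\min\{\bar u_0,1-\bar u_L\}$, and we choose $\varepsilon=\varepsilon_1/(2C)$. By continuity $N_\infty\leq\varepsilon_1/2$ on $[0,T_{\max})$. Theorem \ref{wp} gives $T_{\max}=\infty$, and (\ref{iss}) holds for all $t\geq0$.

\medskip
{\bf Proof of (iii).} Let $\Delta_g(\lambda)=0$. Let $u^*$ be the real or the imaginary part of (\ref{mode}), and let $U$ be its initial state. For small $\delta>0$ the data $\delta U$ with $b=0$ satisfy the first three compatibility conditions exactly, and the last two up to $O(\delta^2)$. In the last two conditions, $\varphi_{xx}(L)$ and $\psi_x(0)$ appear with the positive coefficients $1-v^2$ and $1+2kv$, respectively. So we obtain compatible data by adding $O(\delta^2)$--multiples of a cut-off of $(x-L)^2$ near $L$ to $\varphi$, and of a cut-off of $x$ near $0$ to $\psi$.

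For each $T$, the assumption and Lemma \ref{limit} with $\delta\to0$ give $\|u^*(t,\cdot)\|_{L^\infty}\leq C'\e^{-\gamma t}$ on $[0,T]$, where $C'$ does not depend on $T$. This holds for both the real and the imaginary part of (\ref{mode}), so $\Re\lambda\leq-\gamma$. Hence $\gamma\leq\gamma_*$, and Theorem \ref{main} is proved. \eop

\section{Conclusions}

For the Neumann velocity feedback with $k\geq0$, a positive subsonic stationary flow is locally exponentially stable exactly when $k>k_*$. No smallness of the stationary state is needed, and the pipe may have any subcritical length. Whenever the flow is stable in this sense, it is also input--to--state stable with respect to the uncertain demand, on an infinite time horizon and with every rate below the spectral gap. As in \cite{GS}, the result is local in the initial state and in the noise.

The condition $k\geq0$ enters Lemma \ref{crossing} through the inequality $g\leq\bar u_0$. We do not know whether the stabilizing parameters still form a half-line when negative values of $k$ are admitted. The proof of that lemma also uses the explicit coefficients (\ref{coeff}), so other friction laws and networks of pipes require further work.

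\end{document}
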